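\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\newcommand{\RCA}{\mathsf{RCA}_0}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ACAp}{\mathsf{ACA}_0^+}
\newcommand{\CHA}{\mathsf{CHA}}
\newcommand{\SPE}{\mathsf{SPE}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\res}{\upharpoonright}

\title{Chang's partition theorem is not provable in $\ACA$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}
\label{sec:intro}

Ramsey's Theorem holds in the arithmetical sets: by Jockusch \cite{Joc72}, every computable finite coloring of $n$-tuples has an infinite arithmetical homogeneous set. The ordinal partition calculus asks for homogeneous sets of a prescribed order type, and one of its central results is Chang's Theorem, $\omega^\omega\rightarrow(\omega^\omega,3)^2$. In this paper, we settle the question of whether Chang's Theorem also holds in the arithmetical sets. It does not. There is a computable instance for which no finite number of Turing jumps suffices, while $\omega+2$ jumps suffice for every computable instance.

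We first give the definitions and the relevant history. Simpson \cite{Sim09} is our reference for reverse mathematics. The base theory is $\RCA$, and $\ACAp$ is $\ACA$ together with the statement that every set has an $\omega$-jump.

Let $[\N]^n$ be the set of increasing sequences of length $n$, ordered lexicographically. Let $W=\bigcup_n[\N]^n$, ordered first by length and then lexicographically. These are computable orders of types $\omega^n$ and $\omega^\omega$. The length of $x$ is $|x|$, and its entries are $x(0),x(1),\ldots$. An \emph{embedding} is a strictly increasing map between linear orders.

\begin{defn}
A set of vertices in a graph is \emph{independent} if no two of its members are adjacent. We write $\alpha\rightarrow(\beta,3)^2$ if every triangle-free graph on $\alpha$ has an independent set of order type $\beta$. If $G$ is a graph on a linear order $L$, then a \emph{solution} to $G$ is an embedding $f:L\rightarrow L$ whose range is independent.
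\end{defn}

($\SPE$) Specker's Theorem: Every triangle-free graph on $[\N]^2$ has a solution.

\medskip
($\CHA$) Chang's Theorem: Every triangle-free graph on $W$ has a solution.

\medskip
Specker \cite{Spe57} proved the first statement and showed that its analog fails for $\omega^n$ when $3\leq n<\omega$. Chang \cite{Cha72} proved the second, solving a problem of Erd\H{o}s. Larson \cite{Lar73} found a short proof, which has been formalized by D\v{z}amonja, Koutsoukou-Argyraki and Paulson \cite{DKP}. Darby and Schipperus later showed that $\omega^{\omega^2}\rightarrow(\omega^{\omega^2},3)^2$; see \cite{Sch10}.

Larson's proof uses the Nash-Williams partition theorem, whose computable instances can require transfinitely many jumps (Clote \cite{Clo84}). It is not obvious that Chang's Theorem needs anything so strong, because the ban on triangles severely limits the coding that can be done. For example, every computable triangle-free graph on $\N$ has an infinite computable independent set: either some neighborhood is infinite, or the greedy algorithm succeeds. We know of no earlier analysis of the computational or axiomatic strength of $\CHA$, and no place where the question was posed in print. Our first result is the lower bound.

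\begin{thm}
\label{thm:lower}
There is a computable triangle-free graph on $W$ with no arithmetical independent set of order type $\omega^\omega$.
\end{thm}

We prove this theorem in Section \ref{sec:lower}. It concerns the actual order type of the independent set, so it does not depend on our choice to represent solutions by embeddings. Our second result, proved in Section \ref{sec:upper}, shows that the lower bound is within two jumps of the truth.

\begin{thm}
\label{thm:upper}
Every computable triangle-free graph on $W$ has a solution computable from $\emptyset^{(\omega+2)}$. Moreover, $\ACAp$ proves $\CHA$.
\end{thm}

Seetapun \cite{See95} showed that Ramsey's Theorem for Pairs does not imply $\ACA$. In Section \ref{sec:Specker}, we show that the situation is already different at $\omega^2$.

\begin{thm}
\label{thm:Specker}
Over $\RCA$, $\SPE$ is equivalent to $\ACA$, and $\CHA$ implies $\SPE$.
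\end{thm}

\begin{cor}
$\CHA$ is strictly stronger than $\ACA$ and than $\SPE$. It does not follow from $\ACA$ together with full induction and Ramsey's Theorem for all exponents.
\end{cor}

\begin{proof}
The implications are given by Theorem \ref{thm:Specker}. The $\omega$-model of arithmetical sets satisfies $\ACA$, full induction and Ramsey's Theorem. The range of an arithmetical function is arithmetical, so by Theorem \ref{thm:lower} this model does not satisfy $\CHA$.
\end{proof}

We do not determine whether $\CHA$ is equivalent to $\ACAp$.

\section{$\ACA$ does not imply $\CHA$}
\label{sec:lower}

\subsection{Outline}

A subset of $[\N]^n$ of order type $\omega^k$ has $k$ coordinates which can be made large one after another. We can use the entries in these coordinates to evaluate a $k$-fold limit, and hence to guess the value of a $\emptyset^{(k)}$-computable function.

There are two difficulties. We do not know in advance which coordinates an independent set will use, so we must make a guess for each set of coordinates. Also, most of these guesses will be wrong, and the graph must be triangle-free regardless.

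We address both with a finite triangle-free graph whose vertices are the possible lists of guesses. It is built so that an independent set omits some value from \emph{every} position of the list. For an arithmetical independent set, the least omitted values form an arithmetical function. One of our guesses will evaluate this function correctly, which is a contradiction.

\subsection{The finite graph}

Graphs with no independent transversal for a given partition of the vertices have been studied extensively; see, for instance, \cite{ST06}. We need to block the transversals of many partitions at once without creating a triangle.

\begin{lem}
\label{lem:finite}
For each $M\geq1$, we can effectively find nonempty finite sets $V_0,\ldots,V_{M-1}$ and a triangle-free graph $\Gamma_M$ on $\prod_{j<M}V_j$ such that for every independent set $I$ and every $j<M$, the projection of $I$ to $V_j$ is a proper subset of $V_j$.
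\end{lem}

\begin{proof}
Let $Q_j$ be a set of size $2^{2^j}$, so that $|Q_j|>\prod_{i<j}|Q_i|$. Put
\[
C=\prod_{j<M}Q_j \qquad\text{and}\qquad V_j=Q_j\times C^C,
\]
where $C^C$ is the set of functions from $C$ to $C$. We write the $j$th coordinate of a vertex $v$ as $(\gamma^v_j,\varphi^v_j)$, and we call $c(v)=(\gamma^v_j)_{j<M}\in C$ the \emph{color} of $v$.

Vertices of the same color are not adjacent. If $c(v)\neq c(w)$ and $j$ is the first coordinate at which these colors differ, then $v$ and $w$ are adjacent if and only if
\[
\varphi^v_j(c(v))=c(w)\qquad\text{and}\qquad\varphi^w_j(c(w))=c(v).
\]

Suppose that $u,v,w$ form a triangle. Let $j$ be the first coordinate at which their colors do not all agree. One of the colors, say $c(u)$, differs from both of the others at $j$. Then $c(v)=\varphi^u_j(c(u))=c(w)$, so $v$ and $w$ are not adjacent. Hence $\Gamma_M$ is triangle-free.

Now suppose that $I$ projects onto $V_j$. We find an edge in $I$. Call $c\in C$ \emph{full} if for every $c'\in C$ there is a $v\in I$ with $c(v)=c$ and $\varphi^v_j(c)=c'$.

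We claim that for each $\gamma\in Q_j$ there is a full color whose $j$th coordinate is $\gamma$. If not, choose $\varphi\in C^C$ so that for each color $c$ with $j$th coordinate $\gamma$, the value $c'=\varphi(c)$ witnesses that $c$ is not full. Some $v\in I$ has $j$th coordinate $(\gamma,\varphi)$. Then $c=c(v)$ has $j$th coordinate $\gamma$ and $\varphi^v_j(c)=\varphi(c)$, contrary to the choice of $\varphi(c)$.

By the claim and the size of $Q_j$, there are full colors $c$ and $c'$ which agree below $j$ and differ at $j$. Take $v,w\in I$ with
\[
c(v)=c,\qquad \varphi^v_j(c)=c',\qquad c(w)=c',\qquad \varphi^w_j(c')=c.
\]
These vertices are adjacent.
\end{proof}

\subsection{Branching sets}

\begin{defn}
Let $S\subseteq\{0,\ldots,n-1\}$. A set $H\subseteq\N^n$ is \emph{$S$-branching} if it has a nonempty subset $B$ such that for all $x\in B$ and $i\in S$, the set $\{y(i)\mid y\in B\wedge y\res i=x\res i\}$ is infinite.
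\end{defn}

The following fact is standard.

\begin{lem}
\label{lem:branch}
If $H\subseteq\N^n$ has lexicographic order type at least $\omega^k$, then $H$ is $S$-branching for some $S$ of size $k$.
\end{lem}

\begin{proof}
We use induction on $n$. The case $k=0$ is trivial, so assume $k,n\geq1$. The order type of $H$ is the sum of the order types of the sections $H_a=\{x\mid\langle a\rangle^\frown x\in H\}$. If some section has type at least $\omega^k$, we apply the induction hypothesis to that section.

Otherwise, infinitely many sections have type at least $\omega^{k-1}$. Indeed, a finite sum of ordinals below $\omega^k$ is below $\omega^k$, and an $\omega$-sum of ordinals below $\omega^{k-1}$ is at most $\omega^{k-1}$. By induction and the pigeonhole principle, infinitely many sections are $S'$-branching for the same $S'$ of size $k-1$. Take $S=\{0\}\cup\{i+1\mid i\in S'\}$.
\end{proof}

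\subsection{The construction}

Let $\psi_e$, for $e\in\N$, be an effective list of the primitive recursive functions from $\N^2\times\N^{<\N}$ to $\N$. We use the iterated form of Shoenfield's Limit Lemma: for every arithmetical $h:\N^2\rightarrow\N$, there are $k\geq1$ and $e$ such that for all $n$ and $j$,
\begin{equation}
\label{eq:limit}
h(n,j)=\lim_{s_1}\cdots\lim_{s_k}\psi_e(n,j,\langle s_1,\ldots,s_k\rangle).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix $n\geq1$. List the pairs $(e,S)$ with $e<n$ and $S\subseteq\{0,\ldots,n-1\}$ as $(e_j,S_j)$ for $j<M=n2^n$. Take $\Gamma_M$ and the sets $V_j$ from Lemma \ref{lem:finite}, and identify each $V_j$ with an initial segment of $\N$. Define $\lambda_n:[\N]^n\rightarrow\prod_{j<M}V_j$ by
\[
\lambda_n(x)_j=\psi_{e_j}\big(n,j,\langle x(i)\mid i\in S_j\rangle\big)\bmod|V_j|.
\]
Two elements $x,y\in W$ are adjacent in $G$ if they have the same length $n\geq1$ and $\lambda_n(x)$ is adjacent to $\lambda_n(y)$. The graph $G$ is computable. It is triangle-free because each $\Gamma_M$ is.

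Suppose that $H$ is an arithmetical independent set of order type $\omega^\omega$, and let $H_n=H\cap[\N]^n$. Each image $\lambda_n[H_n]$ is independent. By Lemma \ref{lem:finite}, for $j<n2^n$ we can therefore define
\[
h(n,j)=\min\big(V_j\setminus\{\lambda_n(x)_j\mid x\in H_n\}\big).
\]
Let $h$ be $0$ on all other arguments. Since $h$ is arithmetical, we can fix $k$ and $e$ satisfying (\ref{eq:limit}).

There is an $n>e$ such that $H_n$ has order type at least $\omega^k$, since otherwise $H$ would have order type at most $\omega^{e+1}+\omega^{k+1}$. By Lemma \ref{lem:branch}, $H_n$ is $S$-branching for some $S=\{i_1<\cdots<i_k\}$. Let $j$ be the index of $(e,S)$ in the list for $n$.

We now choose $x\in H_n$ from left to right, inside a set witnessing that $H_n$ is $S$-branching. Choose $x(i_1)$ beyond the point at which the outermost limit in (\ref{eq:limit}) has settled. With $s_1=x(i_1)$ fixed, choose $x(i_2)$ beyond the point at which the next limit has settled, and so on. Then
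\[
\psi_e(n,j,\langle x(i_1),\ldots,x(i_k)\rangle)=h(n,j).
\]
Since $h(n,j)<|V_j|$, we have $\lambda_n(x)_j=h(n,j)$. This contradicts the definition of $h$.
\end{proof}

The same proof applies to larger ordinals, including the ordinal $\omega^{\omega^2}$ of Darby and Schipperus.

\begin{cor}
For each computable ordinal $\beta$, there is a computable triangle-free graph on a computable copy of $\alpha=\omega^{\omega^{\beta+1}}$ with no arithmetical independent set of order type $\alpha$.
\end{cor}

\begin{proof}
Fix a computable order on $\N$ of type $\delta=\omega^{\omega^\beta}$. Ordering $\N^{<\N}$ by length, and then lexicographically with respect to this order, gives a copy of $\delta^\omega=\alpha$.

Lemma \ref{lem:branch} holds for this order with $\delta^{2k}$ in place of $\omega^k$. To see this, suppose all sections of $H$ have type below $\delta^{2k}$ and only finitely many have type at least $\delta^{2k-2}$. Then $H$ is a finite sum of these sections and of intervals of type at most $\delta^{2k-1}$, so it has type below $\delta^{2k}$. The rest of that proof is unchanged. Now repeat the proof of Theorem \ref{thm:lower} with $\N^n$ in place of $[\N]^n$, choosing $n>e$ so that $H_n$ has type at least $\delta^{2k}$.
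\end{proof}

\section{$\ACAp$ implies $\CHA$}
\label{sec:upper}

\subsection{Outline}

In this section, we prove Theorem \ref{thm:upper}. As in Larson \cite{Lar73}, we first remove the edges between sequences of equal length, and then classify the remaining pairs by the way their entries interleave. In place of the Nash-Williams theorem, we use Ramsey's Theorem in fixed exponents and a single cluster point. We then apply the finite Ramsey Theorem separately at each node of a tree.

Fix a computable triangle-free graph $G$ on $W$, and let $O=\emptyset^{(\omega)}$. Since $O$ decides all arithmetical sentences, it can search for an index of an arithmetical set with a given arithmetical property, provided there is one.

\begin{defn}
An infinite set $X\subseteq(m,\infty)$ is \emph{$m$-indiscernible} if the following holds for all $x,y\in W$ of length at most $m$ with entries in $[0,m]\cup X$. Moving their entries in $X$ by a common increasing map into $X$ does not change whether they are adjacent.
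\end{defn}

This condition asks for homogeneity with respect to finitely many colorings of exponent at most $2m$. Suppose the restriction of $G$ to sequences of length at most $m$ is arithmetical. Then by Jockusch's theorem \cite{Joc72}, every infinite arithmetical set has an arithmetical $m$-indiscernible subset.

\subsection{Sequences of equal length}

The next lemma is an effective form of a special case of the theorem of Erd\H{o}s and Milner \cite{EM72}.

\begin{lem}
\label{lem:level}
For each $k$, there is an arithmetical embedding of $[\N]^k$ into $[\N]^{2k}$ with independent range.
\end{lem}

\begin{proof}
Assume $k\geq1$, and let $X$ be arithmetical and $2k$-indiscernible. Suppose that some $x\in[X]^{2k}$ is adjacent to some $u^\frown v$, where $u,v\in[X]^k$ and the entries of $v$ exceed those of $x$ and $u$. By indiscernibility, $x$ is adjacent to $u^\frown v$ for every such $v$. These sequences form an $X$-computable copy of $[\N]^k$, which is independent since $G$ is triangle-free.

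Otherwise, list $[X]^k$ as $u_0,u_1,\ldots$. Choose $v_i\in[X]^k$ with entries above those of $u_i$ and of all $u_j^\frown v_j$ with $j<i$. The map $u_i\mapsto u_i^\frown v_i$ is an $X$-computable embedding with independent range.
\end{proof}

The oracle $O$ can find these embeddings, and their union embeds $W$ into itself. It suffices to find a solution to the pullback of $G$ along this union. From now on, $G$ denotes this pullback. It is triangle-free and has no edges between sequences of equal length. For each $m$, its restriction to lengths at most $m$ is arithmetical, with an index computable from $O$. We can therefore fix a uniformly $O$-computable sequence $X_0\supseteq X_1\supseteq\cdots$ such that $X_m$ is $m$-indiscernible.

\subsection{Sequences of different lengths}

Let $x\in[\N]^n$ have initial segment $\sigma$, and let $y\in[\N]^m$, with $m>n$, have no entry in common with $x$. Assume that $y(0)$ is above the entries of $\sigma$ and below the other entries of $x$. List the entries of $x$ and $y$ from $y(0)$ on in increasing order. Divide this list into \emph{runs}, that is, maximal intervals coming from one sequence.

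The \emph{form} of $(x,y)$ is the number $p$ of runs. The \emph{cuts} of $x$ are the positions $l$ with $|\sigma|<l<n$ such that $x(l)$ begins a run. The \emph{cuts} of $y$ are the positions $l$ with $0<l<m$ such that $y(l)$ begins a run. Thus $y$ has $\lceil p/2\rceil-1$ cuts.

\begin{defn}
A \emph{query} is a tuple $q=(n,\sigma,p,c)$, with $\sigma\in W$, such that either
\begin{itemize}
\item $|\sigma|=n$, $p=1$ and $c=\emptyset$; or
\item $|\sigma|<n$, $p\geq2$ and $c\subseteq(|\sigma|,n)$ has size $\lfloor p/2\rfloor-1$.
\end{itemize}
We say $q$ is a query \emph{about} $(n,\sigma)$. It is \emph{below} $i$ if $n$ and the entries of $\sigma$ are at most $i$.
\end{defn}

A pair $(x,y)$ as above determines a query $q$, in which $c$ is the set of cuts of $x$. Let $d$ be the set of cuts of $y$. Suppose $q$ is below $m$ and all entries from $y(0)$ on lie in $X_m$. Then by indiscernibility, whether $x$ and $y$ are adjacent depends only on $q$, $m$ and $d$. Let $E(q,m,d)$ be $1$ if they are adjacent and $0$ otherwise.

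There are finitely many queries below $i$, and for each of them the relevant sets $d$ have size at most $i$. By the finite Ramsey Theorem, $O$ can find $m_i>i$ and $K_i\subseteq(0,m_i)$ of size $i$ such that for each query $q$ below $i$, the value $E(q,m_i,d)$ is the same for all $d\subseteq K_i$ of the appropriate size. Call this value $t_i(q)$. Set $t_i(q)=0$ if $q$ is not below $i$.

We regard the $t_i$ as elements of Cantor space. Their cluster points are the paths through the infinite $O'$-computable tree
\[
\{\rho\in2^{<\N}\mid\exists i>|\rho|\,(\rho\text{ is an initial segment of }t_i)\}.
\]
By the Low Basis Theorem \cite{JS72}, relativized to $O'$, this tree has a path $t$ such that $D=t\oplus O'$ satisfies $D'\leq_TO''$. On any finite set of queries, infinitely many $t_i$ agree with $t$.

\subsection{The trees}

Fix $k$. Using the finite Ramsey Theorem, compute numbers $s_0>s_1>\cdots>s_k=k$ with the following property for each $l<k$. Suppose $K$ has at least $s_l-1$ elements and, for each $p$ with $2\leq p\leq2k+1$, we are given a $2$-coloring of the subsets of $K$ of size $\lfloor p/2\rfloor-1$. Then some subset of $K$ of size $s_{l+1}$ is homogeneous for all of these colorings.

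For $i\geq s_0$, we define a tree $T(k,i)$. Its nodes are increasing sequences $\sigma$ from $X_{m_i}$, and each node carries a set $K(\sigma)\subseteq K_i\cap(|\sigma|,m_i)$.
\begin{itemize}
\item The root is the empty sequence. It has depth $0$ and carries $K_i$.
\item If $\sigma$ has depth $l<k$, its children are all its extensions $\tau$ of length $\min K(\sigma)$. For each such $\tau$, we let $K(\tau)$ be the first subset of $K(\sigma)\setminus\{\min K(\sigma)\}$ of size $s_{l+1}$ which is homogeneous for all the colorings $c\mapsto t(m_i,\tau,p,c)$ with $2\leq p\leq2k+1$.
\item If $\sigma$ has depth $k$, its children are all its extensions of length $m_i$. These are the leaves, and they carry the empty set.
\end{itemize}
These labeled trees are uniformly $D$-computable.

\begin{defn}
Let $p\leq2k+1$. A node $\sigma$ of $T(k,i)$ other than the root is \emph{$p$-bad} if there is a query $q=(m_i,\sigma,p,c)$ with $c\subseteq K(\sigma)$ and $t(q)=1$. It is \emph{bad} if it is $p$-bad for some such $p$.
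\end{defn}

By homogeneity, if $\sigma$ is $p$-bad, then $t(m_i,\sigma,p,c)=1$ for every $c\subseteq K(\sigma)$ of the appropriate size.

\begin{lem}
\label{lem:good}
For each $k$ and each finite set $Q$ of queries, there are arbitrarily large $i$ such that $t_i$ agrees with $t$ on $Q$ and $T(k,i)$ has no bad node.
\end{lem}

\begin{proof}
Say that $i'$ is \emph{correct for} a node $\sigma$ of $T(k,i)$ if all queries about $(m_i,\sigma)$ are below $i'$ and $t_{i'}$ agrees with $t$ on them.

Suppose the lemma fails. Then we can successively choose $2k+2$ indices, each with a bad node in its tree, so that each index is correct for the nodes chosen before it. Two of these nodes are $p$-bad for the same $p$. Thus we have $p$-bad nodes $\sigma\in T(k,i)$ and $\tau\in T(k,i')$ with $i'$ correct for $\sigma$. Fix $i''$ correct for both.

We build sequences $x$, $y$ and $z$ of lengths $m_i$, $m_{i'}$ and $m_{i''}$ out of nonempty blocks of entries. Each block lies entirely above the previous one, and the blocks are assigned to the three sequences in the order
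\[
(xyz)^{r+1}\quad\text{if }p=2r+1,\qquad\qquad(xyz)^{r+1}yx\quad\text{if }p=2r+2.
\]
The first two blocks are $\sigma$ and $\tau$, and all later blocks come from $X_{m_{i''}}$. If $p=1$, then $x=\sigma$ and $y=\tau$. Otherwise, we divide the remaining positions of $x$ into $\lfloor p/2\rfloor$ blocks at points of $K(\sigma)$, and those of $y$ into $\lfloor p/2\rfloor$ blocks at points of $K(\tau)$. In either case, we divide the positions of $z$ into $r+1$ blocks at points of $K_{i''}$.

Deleting any one letter from the displayed word leaves a word with $p+1$ maximal constant intervals. The first of these is not counted as a run. Hence each of $(x,y)$, $(x,z)$ and $(y,z)$ has form $p$.

Consider $(x,y)$. The set $c$ of cuts of $x$ is contained in $K(\sigma)$. Each cut of $y$ is either $|\tau|$ or a member of $K(\tau)$, and so lies in $K_{i'}$. All entries from $y(0)$ on lie in $X_{m_{i'}}$. Since
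\[
t_{i'}(m_i,\sigma,p,c)=t(m_i,\sigma,p,c)=1,
\]
$x$ and $y$ are adjacent.

In $(x,z)$ and $(y,z)$, the cuts of the first sequence lie in $K(\sigma)$ and $K(\tau)$ respectively. The cuts of $z$ lie in $K_{i''}$, and all entries from $z(0)$ on lie in $X_{m_{i''}}$. Since $i''$ is correct for $\sigma$ and $\tau$, these pairs are adjacent too. We have found a triangle, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Using $D'$, we activate finitely many nodes at each stage. Stage $k$ has three steps.
\begin{enumerate}
\item Choose $i_k$ larger than all lengths and entries used so far, such that $T(k,i_k)$ has no bad node and $i_k$ is correct for every active node. By Lemma \ref{lem:good} such an index exists, and $D'$ can find one.
\item Activate one child of the root of $T(k,i_k)$. The root itself is never active.
\item Consider in turn each node which is now active and is not a leaf. Activate a new child of it, whose new entries lie in $X_{m_{i_k}}$ and exceed all entries used so far.
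\end{enumerate}

Let $H$ be the set of leaves which are ever activated. Each active node that is not a leaf receives infinitely many active children, in increasing lexicographic order. Hence the active leaves of $T(k,i_k)$ form a copy of $[\N]^k$, by an isomorphism uniformly computable in $D'$. The lengths $m_{i_k}$ increase with $k$, so $D'$ computes an embedding of $W$ with range $H$.

It remains to check that $H$ is independent. Leaves of the same tree have equal length and are not adjacent. Let $x\in T(j,i_j)$ and $y\in T(k,i_k)$ be in $H$, with $j<k$. Let $\sigma$ be the longest node on the branch to $x$ which is active at the start of stage $k$.

By construction, $y(0)$ is above the entries of $\sigma$ and below the other entries of $x$. All entries from $y(0)$ on are distinct and lie in $X_{m_{i_k}}$. A cut can occur only at the length of a node on the relevant branch. So the set $c$ of cuts of $x$ is contained in $K(\sigma)$, and the cuts of $y$ lie in $K_{i_k}$. Also, $x$ has at most $j$ runs, so the form $p$ is at most $2j+1$. Since $\sigma$ is not bad,
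\[
t_{i_k}(m_{i_j},\sigma,p,c)=t(m_{i_j},\sigma,p,c)=0.
\]
Therefore $x$ and $y$ are not adjacent. As $D'\leq_T\emptyset^{(\omega+2)}$, this proves the first assertion.

For the second assertion, we argue in $\ACAp$ with $O=G^{(\omega)}$, and read ``arithmetical'' as ``computable from $G^{(n)}$ for some $n$''. The usual proof of Ramsey's Theorem uses a fixed number of jumps for each increase in the exponent. Hence the existence of arithmetical homogeneous sets follows by induction on the exponent, for a formula arithmetical in $O$. We omit the Low Basis Theorem and let $t$ be any cluster point. All the other constructions and verifications are arithmetical in $O\oplus t$, so they go through in $\ACA$ with these parameters.
\end{proof}

\section{$\SPE$ is equivalent to $\ACA$}
\label{sec:Specker}

In this section, we prove Theorem \ref{thm:Specker}. When convenient, we identify $[\N]^n$ with the computably isomorphic lexicographic order $\N^n$. We begin by checking that a familiar fact about ordinals is available in the base theory.

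\begin{lem}[$\RCA$]
\label{lem:noembed}
There is no embedding of $\N^{n+1}$ into $\N^n$. Consequently, the values of an embedding of $W$ into itself have unbounded lengths, and the values of an embedding of $[\N]^2$ into itself have unbounded first entries.
\end{lem}

\begin{proof}
Suppose $f$ embeds $\N^{n+1}$ into $\N^n$. Extend $f$ to shorter sequences by padding them with zeros. Let $u^+$ be $u$ with its last entry increased by one. By recursion on $d\leq n$, we find $u_d\in\N^{d+1}$ with $f(u_d)\res d=f(u_d^+)\res d$.

Let $u_0=\langle0\rangle$. Given $u_d$, the values $f(u_d^\frown\langle i\rangle)$ lie between $f(u_d)$ and $f(u_d^+)$. They therefore agree below position $d$, and their entries at position $d$ are nondecreasing and bounded. Some $i$ and $i+1$ give the same entry, and we let $u_{d+1}=u_d^\frown\langle i\rangle$. In the end $f(u_n)=f(u_n^+)$, which is impossible.

If the lengths or first entries in the second assertion were bounded, then by $\Sigma^0_1$ induction they would attain a maximum, and so be constant on a final segment of the domain. This would give an embedding of the kind just excluded.
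\end{proof}

The next lemma uses Specker's method of transferring a partition relation along a map between ordinals \cite{Spe57}.

\begin{lem}[$\RCA$]
$\CHA$ implies $\SPE$.
\end{lem}

\begin{proof}
Let $G$ be a triangle-free graph on $[\N]^2$. Define a finite-to-one map $\pi:W\rightarrow[\N]^2$ by
\[
\pi(x)=\Big\langle|x|,\ |x|+1+\sum_{i<|x|}x(i)\Big\rangle.
\]
The pullback of $G$ along $\pi$ is triangle-free. Let $f$ be a solution to it. Then the values of $\pi\circ f$ are pairwise nonadjacent in $G$.

Given $l$, we can effectively find an $n>l$ such that $f$ has infinitely many values of length $n$. Indeed, by Lemma \ref{lem:noembed} we can find $w$ with $|f(w)|>l$. Fix $r>\max(|w|,1)$ and let $w_i=\langle i,i+1,\ldots,i+r-1\rangle$. The $w_i$ are increasing and bounded in $W$, so the lengths $|f(w_i)|$ are nondecreasing and bounded. Find $i$ with $|f(w_i)|=|f(w_{i+1})|$. This common length is the required $n$, since there are infinitely many sequences between $w_i$ and $w_{i+1}$.

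Thus we obtain $n_0<n_1<\cdots$ such that for each $i$, infinitely many values of $\pi\circ f$ have first entry $n_i$. Searching for an increasing sequence of such values for each $i$ gives a solution to $G$.
\end{proof}

For the reversal, we use the familiar device of testing whether an enumeration has settled within an interval. It goes back to Jockusch \cite{Joc72}, and is used for colorings of pairs of rationals in \cite{ACDMP}.

\begin{lem}[$\RCA$]
$\SPE$ implies $\ACA$.
\end{lem}

\begin{proof}
It suffices to show that the range of an arbitrary injection $g:\N\rightarrow\N$ exists. Make $\langle a,b\rangle$ adjacent to $\langle c,d\rangle$ if $a<c<b<d$ and
\begin{enumerate}
\item[(1)] there is no $s\in[c,d]$ with $g(s)<a$; and
\item[(2)] there is an $s\in[b,d]$ with $g(s)<c$.
\end{enumerate}
A triangle would consist of $\langle a,b\rangle$, $\langle c,d\rangle$ and $\langle c',d'\rangle$ with $a<c<c'<b<d<d'$. The witness to (2) for the first two vertices would then violate (1) for the last two. So the graph is triangle-free.

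Let $f:\N^2\rightarrow[\N]^2$ be a solution, and let $a(i,j)$ be the first entry of $f(i,j)$. For each $i$, the numbers $a(i,j)$ are nondecreasing in $j$ and bounded by $a(i+1,0)$. Hence there is a $c\in[a(i,0),a(i+1,0)]$ which is the first entry of infinitely many values of $f$. Fix one such number $a$ for $i=0$. Fix $s_0$ such that $g(s)\geq a$ for all $s\geq s_0$.

Given $n$, use Lemma \ref{lem:noembed} to find $i$ with $a(i,0)>\max(n,a,s_0)$. Then find a value $\langle a,b\rangle$ of $f$ with $b>a(i+1,0)$. We claim that if $g(s)=n$, then $s<b$.

Suppose instead that $s\geq b$. There is a value $\langle c,d\rangle$ of $f$ with $c\in[a(i,0),a(i+1,0)]$ and $d>s$. Then $a<c<b<d$. Condition (1) holds because $c>s_0$, and (2) holds because $g(s)=n<c$. So two values of $f$ are adjacent, a contradiction. By the claim, the range of $g$ exists by $\Delta^0_1$ comprehension.
\end{proof}

The remaining implication is the classical proof of Specker's Theorem from Ramsey's Theorem for $4$-tuples, which is provable in $\ACA$.

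\begin{lem}
$\ACA$ proves $\SPE$.
\end{lem}

\begin{proof}
Let $G$ be a triangle-free graph on $[\N]^2$. Color each $a<b<c<d$ according to which of the pairs
\[
\{\langle a,b\rangle,\langle c,d\rangle\},\quad
\{\langle a,c\rangle,\langle b,d\rangle\},\quad
\{\langle a,d\rangle,\langle b,c\rangle\},\quad
\{\langle a,b\rangle,\langle a,c\rangle\}
\]
are edges. Let $X$ be infinite and homogeneous. For each of the four patterns, there are three elements of $[X]^2$ which pairwise have that pattern. So none of the patterns gives an edge on $X$.

Split $X$ into disjoint infinite sets $A$ and $B_a$, for $a\in A$. Any two members of $\{\langle a,b\rangle\mid a\in A\wedge b\in B_a\wedge a<b\}$ have one of the four patterns. This set is therefore the range of a solution.
\end{proof}

\section{Conclusion}

We have placed $\CHA$ strictly above $\ACA$ and shown that it follows from $\ACAp$. The proof of Theorem \ref{thm:lower} diagonalizes against the arithmetical sets, but it does not code $\emptyset^{(\omega)}$ into the solutions.

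\begin{question}
Does $\CHA$ imply $\ACAp$? Does it prove the consistency of Peano Arithmetic?
\end{question}

The last two jumps in Theorem \ref{thm:upper} are spent on finding the cluster point $t$ and recognizing the trees with no bad node.

\begin{question}
Does every computable triangle-free graph on $W$ have a solution computable from $\emptyset^{(\omega)}$?
\end{question}

Our lower bound for $\omega^{\omega^2}$ is the same as the one for $\omega^\omega$, because Lemma \ref{lem:finite} handles only finitely many guesses at a time.

\begin{question}
How many jumps are needed to solve every computable triangle-free graph on $\omega^{\omega^2}$?
\end{question}

\begin{thebibliography}{99}

\bibitem{ACDMP} P.-E. Angl\`es d'Auriac, P. Cholak, D. Dzhafarov, B. Monin and L. Patey, Milliken's tree theorem and its applications: a computability-theoretic perspective, arXiv:2007.09739.

\bibitem{Cha72} C. C. Chang, A partition theorem for the complete graph on $\omega^\omega$, \emph{J. Combin. Theory Ser. A} 12 (1972), 396--452.

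\bibitem{Clo84} P. Clote, A recursion theoretic analysis of the clopen Ramsey theorem, \emph{J. Symbolic Logic} 49 (1984), 376--400.

\bibitem{DKP} M. D\v{z}amonja, A. Koutsoukou-Argyraki and L. C. Paulson, Formalising ordinal partition relations using Isabelle/HOL, arXiv:2011.13218.

\bibitem{EM72} P. Erd\H{o}s and E. C. Milner, A theorem in the partition calculus, \emph{Canad. Math. Bull.} 15 (1972), 501--505.

\bibitem{Joc72} C. G. Jockusch, Ramsey's theorem and recursion theory, \emph{J. Symbolic Logic} 37 (1972), 268--280.

\bibitem{JS72} C. G. Jockusch and R. I. Soare, $\Pi^0_1$ classes and degrees of theories, \emph{Trans. Amer. Math. Soc.} 173 (1972), 33--56.

\bibitem{Lar73} J. A. Larson, A short proof of a partition theorem for the ordinal $\omega^\omega$, \emph{Ann. Math. Logic} 6 (1973), 129--145.

\bibitem{Sch10} R. Schipperus, Countable partition ordinals, \emph{Ann. Pure Appl. Logic} 161 (2010), 1195--1215.

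\bibitem{See95} D. Seetapun and T. A. Slaman, On the strength of Ramsey's theorem, \emph{Notre Dame J. Formal Logic} 36 (1995), 570--582.

\bibitem{Sim09} S. G. Simpson, \emph{Subsystems of Second Order Arithmetic}, second edition, Cambridge University Press, 2009.

\bibitem{Spe57} E. Specker, Teilmengen von Mengen mit Relationen, \emph{Comment. Math. Helv.} 31 (1957), 302--314.

\bibitem{ST06} T. Szab\'o and G. Tardos, Extremal problems for transversals in graphs with bounded degree, \emph{Combinatorica} 26 (2006), 333--351.

\end{thebibliography}

\end{document}
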